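\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Pau}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[A maximum principle for the completely bounded boundary]{A maximum principle for the completely bounded non-commutative Choquet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clou\^atre and Ramsey that an operator space has enough extremals in their class $\Pau_r$ of completely bounded maps, and that these extremals have unique, multiplicative extensions. An extremal is read off from a single Stinespring dilation, that of a completely positive map chosen by lexicographic maximization. No chain of dilations, ultraproduct or similarity theorem is needed. As a complement, we use a $3\times 3$ matrix to disprove their conjecture that the resulting scale of $C^*$-envelopes is constant.
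\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider a uniform algebra $\A$ on a compact Hausdorff space. Its Choquet boundary is made up of the points having only one representing measure, and there is an elementary way of finding such a point. Well-order the functions in $\A$. Keep the points at which the first function has the largest modulus, then those among them at which the second has the largest modulus, and so on. Exactly one point survives. A probability measure representing it must be supported on each of the successive sets, and so is the point mass. In this paper we carry this argument over to operator spaces.

The non-commutative Choquet boundary was proposed by Arveson \cite{arveson1969} as a route to the $C^*$-envelope, whose existence was first proved by Hamana \cite{hamana} by other means. Building on work of Agler \cite{agler} and of Muhly and Solel \cite{MS}, Dritschel and McCullough \cite{DM} showed that every unital completely contractive map has a maximal dilation, and that maximal maps have the unique extension property. Irreducible maximal maps were then obtained by Arveson \cite{arveson2008} in the separable case and by Davidson and Kennedy \cite{DK2015} in general.

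Clou\^atre and Ramsey \cite{CR} extended the theory to completely bounded maps on a possibly non-unital operator space $\M$. For $r\geq 1$, their class $\Pau_r(\M)$ is obtained by compressing homomorphisms of $C^*(\M)$ that are similar to $*$-homomorphisms through an operator of condition number at most $r$. A member of the class is extremal if it is a direct summand of each of its dilations in the class. The central result of their paper, on which their $C^*$-envelopes rest, is the following \cite[Theorem 1.3]{CR}.

\begin{theorem}[Clou\^atre--Ramsey]\label{T:main}
Let $\M\subset B(\cH)$ be an operator space, let $\A_\M$ be the operator algebra generated by $\M$, and let $r\geq 1$.
\begin{enumerate}
\item[\rm(1)] Some $\Pau_r(\M)$-extremal map $\omega$ satisfies $\|a\|\leq\|\omega^{(n)}(a)\|$ for all $n\in\bN$ and $a\in M_n(\M)$.
\item[\rm(2)] Every $\Pau_r(\M)$-extremal map $\omega$ has exactly one extension in $\Pau_r(\A_\M)$, and this extension is a completely bounded homomorphism. Moreover, for some invertible operator $X$ with $\|X\|=\|X^{-1}\|\leq r^{1/2}$, the map $\omega_X=X\omega(\cdot)X^{-1}$ has exactly one contractive completely positive extension to $C^*(\M)$, and this extension is a $*$-homomorphism.
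\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one. For (1), it builds a chain of dilations by three nested inductions, the middle one transfinite \cite[Section 3]{CR}. Each limit stage requires an inductive limit, and ultraproducts are used to show that the limit stays in $\Pau_r(\M)$ \cite[Lemmas 4.1, 6.7 and 7.2]{CR}. For (2), it relies on \cite[Section 5]{CR}, and thereby on Paulsen's similarity theorem \cite{paulsen1984}, Meyer's unitization theorem \cite{meyer} and Arveson's extension theorem.

Our proof uses none of these tools, and it does not quote the existence of maximal dilations or of $C^*$-envelopes. Its deepest ingredient is Stinespring's theorem. The axiom of choice enters as in the first paragraph, through one nested family of compact sets. We also recover the sharper statements of \cite[Section 7]{CR} that lie behind Theorem \ref{T:main}, including the dimension bounds.

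The paper is arranged as follows. Section \ref{S:prelim} contains the definitions and three textbook facts. Section \ref{S:max} contains the main new step (Theorem \ref{T:max}): among the completely positive extensions $\Phi$ of a given map, we maximize the numbers $\langle\Phi(w^*w)\xi,\xi\rangle$ one after another, where $w$ runs through all words and \emph{shorter words come first}. The Stinespring dilation of the survivor is already maximal. Two earlier ideas should be credited here. Maximizing the norm of a vector in order to rule out further dilation is the mechanism of \cite{agler,DM,arveson2008}. Passing through one well-chosen completely positive extension is the approach of Davidson and Kennedy \cite[Section 8]{DK2019}, who reprove the Dritschel--McCullough theorem within their theory of the non-commutative Choquet and dilation orders. Theirs is the closest argument to ours that we know of. Ordering words by length lets us do without that theory.

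In Section \ref{S:ext} we prove Theorem \ref{T:main}. To apply Theorem \ref{T:max}, we make the similarity one of the generators of a $C^*$-algebra. The operator $X$ in (2) comes from a polar decomposition.

Section \ref{S:env} is a complement and plays no part in that proof. Clou\^atre and Ramsey use their extremals to define $C^*$-envelopes $C^*_{e,r}(\M)$, and conjecture in \cite[Section 8]{CR} that the isomorphism class does not depend on $r$. We show that it does (Theorem \ref{T:example}).

\begin{theorem}\label{T:main2}
For every $r>1$ there is a one-dimensional operator space $\M\subset M_3(\bC)$ such that $C^*_{e,1}(\M)\cong M_2(\bC)\oplus\bC$ and $C^*_{e,r}(\M)\cong M_2(\bC)$.
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Maps on $C^*$-algebras}
Homomorphisms and $*$-homomorphisms need not be unital. We reserve the word \emph{representation} for a unital $*$-homomorphism into some $B(\K)$. The following standard facts will be used.

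\begin{enumerate}
\item[(F1)] The unital completely positive maps from a unital $C^*$-algebra into $B(\cH)$ form a compact set for pointwise convergence in the weak operator topology \cite[Theorem 7.4]{paulsen2002}.
\item[(F2)] Each such map has the form $P_\cH\pi(\cdot)|_\cH$ for a representation $\pi$ on a Hilbert space containing $\cH$. This is Stinespring's theorem \cite[Theorem 4.1]{paulsen2002}. By adjoining a unit \cite[Section 2.2]{BO}, one sees that a contractive completely positive map on any $C^*$-algebra has the same form, with $\pi$ a $*$-homomorphism.
\item[(F3)] A homomorphism between $C^*$-algebras is completely contractive if and only if it is a $*$-homomorphism \cite[Proposition 1.2.4]{BLM}.
\end{enumerate}

\subsection{The class $\Pau_r(\M)$}
An \emph{operator space} $\M$ is a linear space of bounded operators on a Hilbert space. No unit is adjoined in forming $\A_\M$ or $C^*(\M)$, and it is immaterial whether $\A_\M$ is taken to be closed. Given linear maps $\phi:\M\to B(\cH_\phi)$ and $\psi:\M\to B(\cH_\psi)$, the notation $\phi\prec\psi$ means that $\cH_\phi\subset\cH_\psi$ and
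\[
\phi(a)=P_{\cH_\phi}\psi(a)|_{\cH_\phi},\quad a\in\M.
\]

Fix $r\geq1$. The next three definitions are from \cite{CR}. A homomorphism $\theta$ from an operator algebra into $B(\K)$ has \emph{Paulsen's similarity property with constant $r^{1/2}$} if $T\theta(\cdot)T^{-1}$ is completely contractive for some invertible $T\in B(\K)$ with $\|T\|=\|T^{-1}\|\leq r^{1/2}$. The class $\Pau_r(\M)$ consists of the maps $\phi$ such that $\phi\prec\theta|_\M$ for a homomorphism $\theta$ of $C^*(\M)$ with this property. A map $\omega\in\Pau_r(\M)$ is \emph{$\Pau_r(\M)$-extremal} if $\cH_\omega$ reduces $\delta(\M)$ whenever $\omega\prec\delta\in\Pau_r(\M)$. Since $C^*(\A_\M)=C^*(\M)$, the class $\Pau_r(\A_\M)$ is defined by the same homomorphisms $\theta$.

Call a pair $(\sigma,T)$ \emph{admissible} if $\sigma:C^*(\M)\to B(\K)$ is a $*$-homomorphism and $T\in B(\K)$ is invertible with $\|T\|,\|T^{-1}\|\leq r^{1/2}$. Multiplying $T$ by a suitable positive scalar makes these two norms equal, preserves the bound and does not change the similarity. Hence, by (F3), the homomorphisms $\theta$ in the definition of $\Pau_r(\M)$ are exactly the maps $T^{-1}\sigma(\cdot)T$ with $(\sigma,T)$ admissible.

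\section{Words and maximal maps}\label{S:max}

Let $\cS$ be a subset of a unital $C^*$-algebra. A \emph{word} is a finite sequence of elements of $\cS$. We use the same symbol for a word and for the product of its letters, the empty word giving the unit.

\begin{theorem}\label{T:max}
Let $\fB$ be a unital $C^*$-algebra, let $\cS\subset\fB$ be closed under adjoints, and let $\Phi_0:\fB\to B(\cH)$ be unital and completely positive. Then there is a representation $\pi$ of $\fB$ on a Hilbert space containing $\cH$ such that, with
\[
\cL=\overline{\operatorname{span}}\{\pi(w)\xi: w\text{ a word},\ \xi\in\cH\},
\]
the following hold.
\begin{enumerate}
\item[\rm(a)] The space $\cL$ reduces $\pi(\cS)$, and $P_\cH\pi(s)|_\cH=\Phi_0(s)$ for $s\in\cS$.
\item[\rm(b)] If $\rho$ is a representation of $\fB$ on a Hilbert space containing $\cL$, and $P_\cL\rho(s)|_\cL=\pi(s)|_\cL$ for $s\in\cS$, then $\cL$ reduces $\rho(\cS)$.
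\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be the set of unital completely positive maps $\fB\to B(\cH)$ that agree with $\Phi_0$ on $\cS$. It is non-empty, and compact by (F1). Each pair $\alpha=(w,\xi)$, with $w$ a word and $\xi\in\cH$, gives a continuous real function
\[
f_\alpha(\Psi)=\langle\Psi(w^*w)\xi,\xi\rangle,\quad\Psi\in C.
\]
Well-order these pairs so that those with shorter words come first. Recursively, let $C_\alpha$ be the set of maximizers of $f_\alpha$ on $C\cap\bigcap_{\beta<\alpha}C_\beta$. These sets are nested, compact and non-empty, so they have a common point $\Phi$. For every $\Psi\in C$ and every $\alpha$,
\begin{equation}\label{E:lex}
f_\beta(\Psi)=f_\beta(\Phi)\ \text{ for all }\beta<\alpha\quad\Longrightarrow\quad f_\alpha(\Psi)\leq f_\alpha(\Phi),
\end{equation}
since by induction such a map $\Psi$ lies in $C_\beta$ for all $\beta<\alpha$.

Use (F2) to write $\Phi=P_\cH\pi(\cdot)|_\cH$. Then (a) holds because $\cS=\cS^*$ and $\Phi\in C$. Let $\rho$ be as in (b), and put $\Psi=P_\cH\rho(\cdot)|_\cH$. As $\cH\subset\cL$, we have $\Psi\in C$. Moreover,
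\[
f_{(w,\xi)}(\Phi)=\|\pi(w)\xi\|^2,\qquad f_{(w,\xi)}(\Psi)=\|\rho(w)\xi\|^2.
\]

We claim that $\rho(w)\xi=\pi(w)\xi$ for every pair $(w,\xi)$. If not, let $\alpha=(w,\xi)$ be the first pair for which this fails, so that $f_\beta(\Psi)=f_\beta(\Phi)$ for $\beta<\alpha$. The word $w$ is not empty, so $w=sv$ with $s\in\cS$ and $v$ a shorter word. Thus $\rho(v)\xi=\pi(v)\xi\in\cL$, and
\[
P_\cL\rho(w)\xi=P_\cL\rho(s)\pi(v)\xi=\pi(s)\pi(v)\xi=\pi(w)\xi.
\]
A vector that differs from its orthogonal projection is strictly longer than it. Hence $f_\alpha(\Psi)>f_\alpha(\Phi)$, which contradicts \eqref{E:lex} and proves the claim.

By the claim, $\cL$ is the closed span of the vectors $\rho(w)\xi$. It is therefore invariant under the self-adjoint set $\rho(\cS)$.
\end{proof}

\section{Extremals and their extensions}\label{S:ext}

Throughout this section, $\M$ is an operator space and $r\geq1$. We begin by turning admissible pairs into representations of a single $C^*$-algebra. The construction is the usual one by generators and relations; see \cite{pisier} for an earlier use of universal algebras in similarity problems.

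\begin{lemma}\label{L:universal}
There are a unital $C^*$-algebra $\fB$ and a linear map $j:\M\to\fB$ such that $\phi\in\Pau_r(\M)$ if and only if $\phi\prec\pi\circ j$ for some representation $\pi$ of $\fB$.
\end{lemma}

\begin{proof}
Take the free unital $*$-algebra on symbols $x$, $y$ and $[b]$, for $b\in C^*(\M)$. Each admissible pair $(\sigma,T)$ represents it by $x\mapsto T$, $y\mapsto T^{-1}$ and $[b]\mapsto\sigma(b)$. The supremum of the norms in these representations is finite on each symbol, and so defines a $C^*$-seminorm. Let $\fB$ be the Hausdorff completion.

Polynomial identities and norm bounds that hold for all admissible pairs hold in $\fB$. Thus $b\mapsto[b]$ is a $*$-homomorphism into $\fB$, $y=x^{-1}$, and $\|x\|,\|x^{-1}\|\leq r^{1/2}$. It follows that the representations of $\fB$ are exactly those given by admissible pairs. Put $j(a)=x^{-1}[a]x$ for $a\in\M$. If $\pi$ is given by $(\sigma,T)$, then $\pi(j(a))=T^{-1}\sigma(a)T$, as required.
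\end{proof}

Extremal dilations now come directly from Theorem \ref{T:max}. The next statement is \cite[Theorem 7.3]{CR}; here $\dim\M$ is the linear dimension.

\begin{theorem}\label{T:exist}
For every $\phi\in\Pau_r(\M)$ there is a $\Pau_r(\M)$-extremal map $\omega$ with $\phi\prec\omega$ and
$\dim\cH_\omega\leq(1+\aleph_0\dim\M)\dim\cH_\phi$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:universal}, $\phi\prec\pi_0\circ j$ for a representation $\pi_0$ of $\fB$. Apply Theorem \ref{T:max} to
\[
\cS=j(\M)\cup j(\M)^*,\qquad\Phi_0=P_{\cH_\phi}\pi_0(\cdot)|_{\cH_\phi},
\]
and put $\omega(a)=\pi(j(a))|_\cL$. By (a) we have $\phi\prec\omega\prec\pi\circ j$, so $\omega\in\Pau_r(\M)$.

Suppose that $\omega\prec\delta\in\Pau_r(\M)$, and choose a representation $\rho$ of $\fB$ with $\delta\prec\rho\circ j$. Then $P_\cL\rho(s)|_\cL=\pi(s)|_\cL$ for $s\in j(\M)$ and, upon taking adjoints, for all $s\in\cS$. By (b), $\cL$ reduces $\rho(j(\M))$, and hence it reduces $\delta(\M)$. Thus $\omega$ is extremal.

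Finally, in spanning $\cL$ we may restrict $\xi$ to an orthonormal basis of $\cH_\phi$, and the letters of $w$ to the elements $j(a)$ and $j(a)^*$ with $a$ in a basis of $\M$. There are at most $1+\aleph_0\dim\M$ such words.
\end{proof}

Part (1) of Theorem \ref{T:main} is a special case.

\begin{corollary}\label{C:norm}
There is a $\Pau_r(\M)$-extremal map $\omega$ with $\|a\|\leq\|\omega^{(n)}(a)\|$ for all $n\in\bN$ and $a\in M_n(\M)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:exist} to the restriction $\phi$ of an injective $*$-homomorphism of $C^*(\M)$, such as the inclusion. Then $\|a\|=\|\phi^{(n)}(a)\|\leq\|\omega^{(n)}(a)\|$.
\end{proof}

If $\M\neq\{0\}$, then $C^*(\M)$ has a dense subset of cardinality at most $\aleph_0\dim\M$, so it acts faithfully on a space of at most that dimension. With this choice of $\phi$ we get $\dim\cH_\omega\leq\aleph_0\dim\M$, which is the bound in \cite[Corollary 7.4]{CR}.

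It remains to prove part (2), which we do in the more precise form of \cite[Theorems 7.5 and 7.6]{CR}. The arguments for (i) and (iii) below are those of Clou\^atre and Ramsey, and go back to \cite{MS,DM}. The simplification lies in (ii), where a polar decomposition replaces the theorems of Paulsen, Meyer and Arveson.

\begin{theorem}\label{T:unique}
Let $\omega:\M\to B(\cH)$ be $\Pau_r(\M)$-extremal.
\begin{enumerate}
\item[\rm(i)] The map $\omega$ has exactly one extension $\Omega\in\Pau_r(\A_\M)$, and $\Omega$ is a homomorphism with $\|\Omega\|_{cb}\leq r$.
\item[\rm(ii)] There is an invertible $X\in B(\cH)$ with $\|X\|=\|X^{-1}\|\leq r^{1/2}$ such that $X\Omega(\cdot)X^{-1}$ extends to a contractive completely positive map on $C^*(\M)$. In particular, $\Omega$ has Paulsen's similarity property with constant $r^{1/2}$.
\item[\rm(iii)] Let $Y\in B(\cH)$ be invertible with $\|Y\|,\|Y^{-1}\|\leq r^{1/2}$. Every contractive completely positive extension of $Y\omega(\cdot)Y^{-1}$ to $C^*(\M)$ is a $*$-homomorphism, and so there is at most one.
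\end{enumerate}
\end{theorem}

\begin{proof}
(i) By definition, the extensions of $\omega$ in $\Pau_r(\A_\M)$ are the maps
\[
\Omega(a)=P_\cH T^{-1}\sigma(a)T|_\cH,\quad a\in\A_\M,
\]
where $(\sigma,T)$ is admissible and $\omega\prec T^{-1}\sigma(\cdot)T|_\M$. There is at least one such pair. For any of them, extremality makes $\cH$ invariant under $T^{-1}\sigma(\M)T$, and hence under $T^{-1}\sigma(\A_\M)T$. Therefore
\begin{equation}\label{E:restrict}
\Omega(a)=T^{-1}\sigma(a)T|_\cH,\quad a\in\A_\M.
\end{equation}
So every extension is a homomorphism with $\|\Omega\|_{cb}\leq r$, and is determined by its values on $\M$.

(ii) With $(\sigma,T)$ as in \eqref{E:restrict}, let $T|_\cH=VX$ be the polar decomposition. Since $r^{-1/2}\|\xi\|\leq\|T\xi\|\leq r^{1/2}\|\xi\|$, the operator $V$ is an isometry and $X\in B(\cH)$ satisfies $r^{-1/2}I\leq X\leq r^{1/2}I$. Equation \eqref{E:restrict} reads $VX\Omega(a)=\sigma(a)VX$, whence
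\[
X\Omega(a)X^{-1}=V^*\sigma(a)V,\quad a\in\A_\M.
\]
The right side defines a contractive completely positive map on $C^*(\M)$. Rescaling $X$ gives $\|X\|=\|X^{-1}\|\leq r^{1/2}$.

(iii) By (F2), such an extension has the form $\Psi=P_\cH\tau(\cdot)|_\cH$ for a $*$-homomorphism $\tau$ of $C^*(\M)$. Let $Z=Y\oplus I$ on $\cH\oplus\cH^\perp$. Then $(\tau,Z)$ is admissible and $\omega\prec Z^{-1}\tau(\cdot)Z|_\M$. By extremality, $P_\cH$ commutes with $Z^{-1}\tau(\M)Z$. It also commutes with $Z$, hence with $\tau(\M)$, and hence with $\tau(C^*(\M))$. Thus $\Psi$ is a $*$-homomorphism, and is determined by its values on $\M$.
\end{proof}

Taking $Y=X$ in (iii) completes the proof of Theorem \ref{T:main}.

\section{The scale of $C^*$-envelopes is not constant}\label{S:env}

We first recall the construction of \cite[Section 8]{CR}. Fix one Hilbert space of each dimension up to $(1+\aleph_0\dim\M)(\dim\M)^2$. Consider all pairs $(\omega,X)$ in which $\omega$ is a $\Pau_r(\M)$-extremal map acting on one of these spaces, $\|X\|=\|X^{-1}\|\leq r^{1/2}$, and $\omega_X$ has a contractive completely positive extension to $C^*(\M)$. By Theorem \ref{T:unique}, every such $\omega$ occurs in some pair, and the extensions are $*$-homomorphisms. Their direct sum is denoted by $\eps_r$, and
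\[
C^*_{e,r}(\M)=\eps_r(C^*(\M)).
\]
In the notation of \cite{CR}, this is $C^*_{e,r}(\M,\mu)$ with $\mu$ the inclusion map.

Write $\nu(A)=\sup_{\|\xi\|=1}|\langle A\xi,\xi\rangle|$ for the numerical radius, and let
\[
N=\begin{bmatrix}0&1\\0&0\end{bmatrix},
\]
so that $\nu(N)=1/2$. We need one further published result, due to Ando \cite{ando} and Arveson \cite[Theorem 1.3.1]{arveson1972}: every Hilbert space operator $A$ with $\nu(A)\leq1/2$ is a compression of a direct sum of copies of $N$.

For the rest of the paper, let
\[
r>1,\qquad\lambda=\frac{r}{r+1},\qquad t=N\oplus\lambda\in M_3(\bC),\qquad\M=\bC t.
\]
Since $t^2=0\oplus\lambda^2$, we have $C^*(\M)=M_2(\bC)\oplus\bC$. Argerami and Farenick \cite[Example 1.5]{AF} showed that for matrices of this form, the scalar summand survives in the usual $C^*$-envelope exactly when $|\lambda|>1/2$. The next estimate will show that it is lost once similarities are allowed.

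\begin{lemma}\label{L:radius}
Every $\phi\in\Pau_r(\M)$ satisfies $\nu(\phi(t))\leq r/2$.
\end{lemma}

\begin{proof}
Compression does not increase $\nu$, so we may assume that $\phi(t)=T^{-1}\sigma(t)T$ with $(\sigma,T)$ admissible. Given a unit vector $\xi$, define $p$ and $q$ by $T\xi=p+q$ and $(T^*)^{-1}\xi=p-q$. Then $\|p\|^2-\|q\|^2=\operatorname{Re}\langle p+q,p-q\rangle=1$, and
\[
2\|p\|^2+2\|q\|^2=\langle(T^*T+(T^*T)^{-1})\xi,\xi\rangle\leq r+r^{-1}.
\]
Hence $\|p\|^2\leq(r+1)^2/(4r)$ and $\|q\|^2\leq(r-1)^2/(4r)$.

Split the space using the projection $\sigma(0\oplus1)$, so that $\sigma(t)=A\oplus\lambda I$ with $\nu(A)\leq1/2$. Write $p=p_1\oplus p_2$ and $q=q_1\oplus q_2$ accordingly. Polarization gives $|\langle Aq_1,p_1\rangle-\langle Ap_1,q_1\rangle|\leq2\nu(A)\|p_1\|\|q_1\|$. Together with the Cauchy--Schwarz inequality, this yields
\[
|\langle A(p_1+q_1),p_1-q_1\rangle|\leq\frac12(\|p_1\|+\|q_1\|)^2\leq\frac{r}{r+1}\|p_1\|^2+\frac{r}{r-1}\|q_1\|^2.
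\]
On the second summand,
\[
\lambda|\langle p_2+q_2,p_2-q_2\rangle|\leq\lambda(\|p_2\|^2+\|q_2\|^2)\leq\frac{r}{r+1}\|p_2\|^2+\frac{r}{r-1}\|q_2\|^2.
\]
Since $\langle\phi(t)\xi,\xi\rangle=\langle\sigma(t)(p+q),p-q\rangle$, adding the two estimates gives
\[
|\langle\phi(t)\xi,\xi\rangle|\leq\frac{r}{r+1}\|p\|^2+\frac{r}{r-1}\|q\|^2\leq\frac{r+1}{4}+\frac{r-1}{4}=\frac r2.\qedhere
\]
\end{proof}

We can now compute both envelopes.

\begin{theorem}\label{T:example}
For $\M=\bC t$ as above, $C^*_{e,1}(\M)\cong M_2(\bC)\oplus\bC$ and $C^*_{e,r}(\M)\cong M_2(\bC)$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:exist}, the inclusion of $\M$ has an extremal dilation on a separable space, both in $\Pau_1(\M)$ and in $\Pau_r(\M)$. Consequently $\eps_r(t)\neq0$, and $t$ is unitarily equivalent to a compression of $\eps_1(t)$. Thus
\[
\|\eps_1(t)\|\geq1>\lambda,\qquad\nu(\eps_1(t))\geq\lambda>1/2.
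\]
The first inequality shows that $\eps_1$ does not vanish on $M_2(\bC)\oplus0$, and the second that it does not vanish on $0\oplus\bC$. Hence $\eps_1$ is injective.

Now let $\omega$ be $\Pau_r(\M)$-extremal. By Lemma \ref{L:radius} and the theorem of Ando and Arveson, $\omega\prec\delta$, where $\delta(t)$ is a direct sum of copies of $rN$. We have $\delta\in\Pau_r(\M)$, because $t\mapsto N$ extends to a $*$-homomorphism of $C^*(\M)$ and
\[
rN=D^{-1}ND,\qquad D=\operatorname{diag}(r^{-1/2},r^{1/2}).
\]
By extremality, $\omega(t)$ is a direct summand of $\delta(t)$, and so $\omega(t)^2=0$. As this holds for every extremal, $\eps_r(t^2)=0$. Thus the non-zero $*$-homomorphism $\eps_r$ vanishes on $0\oplus\bC$, and its range is $*$-isomorphic to $M_2(\bC)$.
\end{proof}

\end{document}
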